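\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\mK}{\mathcal K}
\newcommand{\mN}{\mathcal N}
\newcommand{\mF}{\mathcal F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A criterion for the non-stationary CLT]{Necessary and sufficient conditions in the Central Limit Theorem for non-stationary random products of $\SL(d,\R)$ matrices}
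\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider products of independent, non-identically distributed matrices $A_i\in\SL(d,\R)$ whose laws belong to a compact non-degenerate family. Without any moment assumption, we prove that $\log\|A_n\cdots A_1\|$ is asymptotically normal if and only if the largest of the numbers $(\log\|A_i\|)^2$ is negligible compared with their sum. When second moments exist, the variance is comparable to $\sum_i\E(\log\|A_i\|)^2$, and the CLT with the standard normalization is equivalent to the Lindeberg condition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

For sums of independent real random variables, the Central Limit Theorem (CLT) comes at three levels of generality. Lyapunov's theorem gives a sufficient condition in terms of moments of order greater than two. The Lindeberg--Feller theorem gives a necessary and sufficient condition in terms of second moments. The criteria of Feller and L\'evy need no moments at all, and are part of a description of all limit laws; see~\cite{GnK}.

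For products of iid matrices, the CLT goes back to Furstenberg and Kesten~\cite{FK}, Tutubalin~\cite{T} and Le Page~\cite{L}. Benoist and Quint~\cite{BQ} proved it under a second logarithmic moment. P\'eneau~\cite{Pe} obtained normal and stable limits for strongly irreducible proximal iid products for which this moment is infinite.

The study of non-identically distributed factors is more recent. Goldsheid~\cite{G} and Gorodetski and Kleptsyn~\cite{GK} established exponential growth of the norms, and~\cite{GK} also contains a law of large numbers. The counterpart of Lyapunov's theorem is the following result; the measures condition is recalled below.

\begin{theorem}[Gorodetski, Kleptsyn, Monakov {\cite[Theorem 1.4]{GKM}}]\label{t:GKM}
Let $\mK$ be a compact set of laws on $\SL(2,\R)$ satisfying the measures condition, with $\sup_{\mu\in\mK}\E_\mu(\log\|A\|)^\gamma<\infty$ for some $\gamma>2$. For independent $A_i$ with laws in $\mK$, the variance of $\log\|A_n\cdots A_1\|$ is of order $n$, and the standardized log-norm converges to $\mN(0,1)$, uniformly in the choice of the laws.
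\end{theorem}

The same authors show that one cannot take $\gamma=2$, and predict that the theorem extends to all dimensions \cite[Remark 1.5]{GKM}. Hafouta~\cite{H1} obtained optimal rates in the CLT and an almost sure invariance principle in any dimension, for uniformly bounded matrices that contract the projective space on average; see~\cite{H2} for local theorems. All these non-stationary results give sufficient conditions for the CLT and use more than two moments. The purpose of this paper is to establish the two remaining levels of the classical theory, in every dimension.

\subsection{Preliminaries and main results}

Let $d\ge2$, and let $\mK$ be a weakly compact set of probability measures on $\SL(d,\R)$. \emph{We assume throughout} that every $\mu\in\mK$ satisfies the two non-degeneracy conditions of~\cite{GK}:
\begin{itemize}
\item \textbf{Measures condition:} there is no pair of probability measures $\nu,\nu'$ on $\RP^{d-1}$ with $A_*\nu=\nu'$ for $\mu$-a.e.\ $A$.
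\item \textbf{Spaces condition:} there is no pair $U,U'$ of nonempty finite unions of proper nonzero subspaces of $\R^d$ with $AU=U'$ for $\mu$-a.e.\ $A$.
\end{itemize}
For $d=2$ the first condition implies the second, so this is the setting of Theorem~\ref{t:GKM} with the moment assumption removed.

Let $A_1,\dots,A_n$ be independent, with laws $\mu_1,\dots,\mu_n\in\mK$. We allow triangular arrays: the laws may depend on $n$, and $n$ may tend to infinity along a subsequence. With $\|\cdot\|$ the Euclidean operator norm, put
\[
T_n=A_n\cdots A_1,\qquad \ell_i=\log\|A_i\|\ge0,\qquad \Lambda_n(y)=\sum_{i=1}^n\P(\ell_i>y).
\]
No measure in $\mK$ is carried by $\mathrm{SO}(d)$, so by compactness $\E\min(1,\ell_i^2)\ge c$ for some $c=c(\mK)>0$. Hence for large $n$ the equation
\begin{equation}\label{e:beta}
\sum_{i=1}^n\E\min\left(1,\ell_i^2/\beta^2\right)=1
\end{equation}
has a largest solution $\beta=\beta_n$, and $\beta_n^2\ge cn$. Here is our main result.

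\begin{theorem}\label{t:main}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item There are $a_n\in\R$ and $b_n>0$ such that $(\log\|T_n\|-a_n)/b_n$ converges in distribution to $\mN(0,1)$.
\item $\max_{i\le n}\ell_i^2\big/\sum_{i\le n}\ell_i^2\to0$ in probability.
\item $\Lambda_n(\eps\beta_n)\to0$ for every $\eps>0$.
\end{enumerate}
If they hold, then $C^{-1}\beta_n\le b_n\le C\beta_n$ for large $n$, where $C$ depends only on $\mK$. If in addition $\beta_n^2/n\to\infty$, then $b_n/\beta_n\to1$.
\end{theorem}

Thus asymptotic normality is decided by the norms of the factors alone. When second moments exist, we write
\[
L_n=\E\log\|T_n\|,\qquad \sigma_n^2=\var\log\|T_n\|,\qquad s_n^2=\sum_{i=1}^n\E\ell_i^2 .
\]

\begin{theorem}\label{t:LF}
Assume that $\E\ell_i^2<\infty$ for every $i$; no uniform bound is required.
\begin{enumerate}[(a)]
\item There are $C$ and $n_0$, depending only on $\mK$, such that
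\[
C^{-1}s_n^2\le\sigma_n^2\le Cs_n^2\qquad\text{for all }n\ge n_0 .
\]
If $s_n^2/n\to\infty$, then $\sigma_n/s_n\to1$.
\item The variables $(\log\|T_n\|-L_n)/\sigma_n$ converge in distribution to $\mN(0,1)$ if and only if
\begin{equation}\label{e:Lind}
\frac1{s_n^2}\sum_{i=1}^n\E\left[\ell_i^2;\ \ell_i>\eps s_n\right]\to0\qquad\text{for every }\eps>0 .
\end{equation}
\end{enumerate}
\end{theorem}

This identifies the exact hypothesis for the uniform CLT of Theorem~\ref{t:GKM}.

\begin{coro}\label{c:UI}
Assume that $\E_\mu(\log\|A\|)^2<\infty$ for every $\mu\in\mK$. Then $(\log\|T_n\|-L_n)/\sigma_n$ converges to $\mN(0,1)$ uniformly in $\mu_1,\dots,\mu_n\in\mK$ if and only if $(\log\|A\|)^2$ is uniformly integrable over $\mK$. In that case $\sigma_n^2$ is of order $n$.
\end{coro}

We also describe the jumps of every possible limit law.

\begin{theorem}\label{t:ID}
Suppose that $(\log\|T_n\|-a_n)/b_n$ converges in distribution, for some $a_n\in\R$ and $b_n>0$. Then $b_n\to\infty$ and the limit is infinitely divisible. Its L\'evy measure $\Pi$ is carried by $(0,\infty)$, and
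\[
\Pi((x,\infty))=\lim_{n\to\infty}\Lambda_n(xb_n)\qquad\text{for all $x>0$ with }\Pi(\{x\})=0 .
\]
\end{theorem}

The same criteria govern images of vectors and matrix elements.

\begin{theorem}\label{t:vec}
Let $v,w\in\R^d$ be unit vectors, $a_n\in\R$ and $b_n>0$. If one of
\[
\frac{\log\|T_n\|-a_n}{b_n},\qquad\frac{\log|T_nv|-a_n}{b_n},\qquad\frac{\log|\langle T_nv,w\rangle|-a_n}{b_n}
\]
converges in distribution to a law on $\R$, then all three converge to that law.
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item We use neither proximality nor any gap between singular values. None of the three assumptions on $\mK$ can be omitted from Theorem~\ref{t:main}; see Section~\ref{s:examples}. Rates of convergence are not addressed here.
\item As in~\cite{GK}, it is enough that for some $k$ the two conditions hold for all $k$-fold convolutions of measures from $\mK$. Indeed, apart from the inequality $c>0$, they enter only through Lemmas~\ref{l:avoid} and~\ref{l:alg}, which can be applied to the compact set of these convolutions.
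\end{enumerate}
\end{remark}

\subsection{Notations and plan of the proof}

For an interval of integers $I=(a,b]\subset(0,n]$ put
\[
T_I=A_b\cdots A_{a+1},\quad \xi_I=\log\|T_I\|,\quad \ell_I^*=\max_{i\in I}\ell_i,\quad \Lambda_I(y)=\sum_{i\in I}\P(\ell_i>y).
\]
An empty product is the identity. Within a given row, $T_j=T_{(0,j]}$, $\xi_j=\xi_{(0,j]}$, $\ell_j^*=\ell^*_{(0,j]}$, and $\mF_j$ is the $\sigma$-algebra generated by $A_1,\dots,A_j$. The letter $C$ denotes constants that depend only on $\mK$.

Following~\cite{GKM}, we work with the \emph{discrepancy}
\[
R(P,Q)=\log\|P\|+\log\|Q\|-\log\|PQ\|\ge0,
\]
and we put $R_{a,b}=R(T_{(a,b]},T_a)$, so that
\begin{equation}\label{e:incr}
\xi_b-\xi_a=\xi_{(a,b]}-R_{a,b}.
\end{equation}
The proof in~\cite{GKM} rests on uniform moment bounds for discrepancies, which are not available here. In Section~\ref{s:R} we show that discrepancies are uniformly tight, and deduce that the path $b\mapsto R_{a,b}$ visits few dyadic scales. Section~\ref{s:tails} compares the tails of $\xi_I$ with those of $\ell_I^*$.

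The main step is in Section~\ref{s:var}: the variance is almost additive over long blocks. Tightness makes the covariance errors small at each separate scale, and the bound on the number of visited scales makes their sum small as well. Theorem~\ref{t:ID} is proved in Section~\ref{s:ID}, and the other results in Sections~\ref{s:main} and~\ref{s:vec}. We also need to know that long blocks have large fluctuations. The proof of this fact is partly algebraic and is postponed to Section~\ref{s:unb}.

\section{Estimates for the discrepancies}\label{s:R}

\subsection{Preliminaries: avoiding hyperplanes}

The next lemma is a version of the Subspaces Avoidance proposition of~\cite{GK}. It is stated there under a moment assumption, so we include a proof.

\begin{lemma}\label{l:avoid}
For every $\eps>0$ there are $m$ and $\delta>0$ such that, for any product $G$ of $m$ independent matrices with laws in $\mK$ and any unit vectors $x,f$,
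\[
\P\left(|\langle Gx,f\rangle|\le\delta\|G\|\right)\le\eps .
\]
\end{lemma}

\begin{proof}
Let $\alpha_{n,k}$ be the supremum of $\P(T_nx\in W)$ over all laws in $\mK$, all $x\ne0$ and all subspaces $W$ of dimension $k$. Conditioning on $A_n$ shows that it is non-increasing in $n$. We claim that $\alpha_{n,k}\to0$ for $k<d$. This is clear for $k=0$. Suppose that $\alpha_{n,k-1}\to0$ but $\alpha_{n,k}\to\alpha>0$.

For $r$ distinct $k$-dimensional subspaces, the sum of the probabilities $\P(T_nx\in W)$ is at most $1+r^2\alpha_{n,k-1}$. So there is a largest $r\ge1$ with the following property: along some sequence $n\to\infty$ one can choose laws, vectors $x$ and distinct $k$-dimensional subspaces $W_1,\dots,W_r$ such that $\P(T_nx\in W_i)\to\alpha$ for each $i$. Make such a choice, and let $\nu(W)=\P(T_{n-1}x\in W)$.

We have $\nu(A_n^{-1}W_i)\le\alpha_{n-1,k}\to\alpha$ and $\E\nu(A_n^{-1}W_i)\to\alpha$. Hence $\nu(A_n^{-1}W_i)\to\alpha$ in probability. Thus, for some $\eta_n\to0$, with probability tending to one all the $A_n^{-1}W_i$ belong to the non-random family of $k$-dimensional subspaces with $\nu(W)>\alpha-\eta_n$. By maximality of $r$, for large $n$ this family has at most $r$ members. Therefore, with probability tending to one, $A_n$ maps it onto $\{W_1,\dots,W_r\}$.

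Pass to a subsequence along which these $2r$ subspaces converge and the law of $A_n$ converges to some $\mu\in\mK$. Each $A\in\supp\mu$ is a limit of matrices that map the first family onto the second. Hence it maps the union of the first $r$ limit subspaces onto the union of the other $r$. This contradicts the spaces condition and proves the claim.

Choose $m$ with $\alpha_{m,d-1}<\eps$. If no $\delta$ worked, we could let $\delta\to0$ and pass to a limit of the offending laws and vectors. The portmanteau theorem would give $\P(\langle Gx,f\rangle=0)\ge\eps$ in the limit, which is impossible.
\end{proof}

\subsection{Tightness}

For $A\in\SL(d,\R)$ one has $\|A^{-1}\|\le\|A\|^{d-1}$. So for every nonzero $d\times d$ matrix $Q$,
\begin{equation}\label{e:one}
0\le R(A,Q)\le d\log\|A\|,\qquad 0\le R(Q,A)\le d\log\|A\|.
\end{equation}
In particular, multiplication by $A$ on either side changes a log-norm by at most $d\log\|A\|$. We will also use the identity
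\begin{equation}\label{e:cocycle}
R(PG,Q)-R(G,Q)=R(P,GQ)-R(P,G).
\end{equation}

\begin{prop}\label{p:tight}
There is a non-increasing function $\omega$, depending only on $\mK$, with $\omega(M)\to0$ as $M\to\infty$, such that each of the probabilities
\[
\P(\ell_i>M),\qquad \P\big(R(Q,T_I)>M\big),\qquad \P\Big(\max_{b\ge a}R(T_{(a,b]},Q)>M\Big)
\]
is at most $\omega(M)$, for all $i$, $I$, $a$ and all non-random matrices $Q\ne0$.
\end{prop}

\begin{proof}
The first bound is Prokhorov's theorem. Next, for nonzero $P,Q$, the singular value decomposition gives unit vectors $f=f(P)$ and $x=x(Q)$ such that
\[
\|PGQ\|\ge\|P\|\,\|Q\|\,|\langle Gx,f\rangle|\qquad\text{for all }G .
\]
Fix $\eps$ and take $m,\delta$ from Lemma~\ref{l:avoid}. If $|I|\ge m$, write $T_I=PG$, where $G$ consists of the first $m$ factors, and condition on $P$. We get $R(T_I,Q)\le\log(1/\delta)$ with probability at least $1-\eps$. Using the last $m$ factors instead, we get the same for $R(Q,T_I)$. If $|I|<m$, both discrepancies are at most $d\sum_{i\in I}\ell_i$. Hence the tails of both are bounded by a function $\omega_0(M)\to0$ that depends only on $\mK$.

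Finally, let $\tau$ be the first $b\le n$ with $R(T_{(a,b]},Q)>2M$; here and below a first time is infinite if it does not exist. By~\eqref{e:cocycle}, on $\{\tau<\infty\}$ we have
\[
R(T_{(a,n]},Q)>2M-R(T_{(\tau,n]},T_{(a,\tau]}).
\]
Conditioning on $\mF_\tau$ gives $(1-\omega_0(M))\P(\tau<\infty)\le\omega_0(M)$.
\end{proof}

For the rest of the paper we fix
\[
\eps_0=10^{-3}\qquad\text{and}\qquad M_0\ge1\ \text{ with }\ \omega(M_0)\le\eps_0 .
\]
For $a\le j\le b$, identity~\eqref{e:cocycle} gives $R_{a,b}-R_{a,j}=R(T_{(j,b]},T_j)-R(T_{(j,b]},T_{(a,j]})$. Therefore
\begin{equation}\label{e:Rincr}
\P\Big(\max_{b\ge j}|R_{a,b}-R_{a,j}|>M\ \Big|\ \mF_j\Big)\le2\omega(M),\qquad |R_{a,j+1}-R_{a,j}|\le d\,\ell_{j+1}.
\end{equation}

\begin{lemma}\label{l:scales}
Let $p_a(t)=\P(t<R_{a,b}\le2t\text{ for some }b\ge a)$. For $M\ge2M_0$,
\[
\sum_{t\in\{M,2M,4M,\dots\}}p_a(t)\le4\omega(M).
\]
\end{lemma}

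\begin{proof}
Let $\tau_0$ be the first $b$ with $R_{a,b}>M$, and let $\tau_{i+1}$ be the first $b>\tau_i$ with $|R_{a,b}-R_{a,\tau_i}|>M_0$. By Proposition~\ref{p:tight} and~\eqref{e:Rincr}, $\P(\tau_i<\infty)\le2^{-i}\omega(M)$. For $\tau_i\le b<\tau_{i+1}$ the values $R_{a,b}$ stay in a segment of length $2M_0$, which meets at most two of the ranges $(t,2t]$. So the expected number of visited ranges is at most $2\sum_i\P(\tau_i<\infty)$.
\end{proof}

\section{Tail estimates for $\xi_I$}\label{s:tails}

\subsection{Upper bounds}

Put $\psi(x)=\min(1,x^5)$, and note that $\psi(rx)\le r^5\psi(x)$ for $r\ge1$. The following lemma combines the classical arguments of Ottaviani and Hoffmann-J{\o}rgensen~\cite{HJ}; see~\cite{Pel} for their use with dependent variables.

\begin{lemma}\label{l:HJ}
Let $Y_a=0,Y_{a+1},\dots,Y_b$ be adapted to $(\mF_j)$, with all increments bounded in absolute value by a random variable $J$. Assume that for some $u>0$ one has $\P(|Y_b-Y_j|>u\mid\mF_j)\le3\eps_0$ for all $a\le j\le b$. Then $Y^*=\max_j|Y_j|$ satisfies
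\[
\P(Y^*>y)\le C\,\E\psi\left(\max(u,J)/y\right)\qquad\text{for all }y>0 .
\]
\end{lemma}

\begin{proof}
Replace $J$ by $\max(2u,J)$. Stopping at the first $j'>j$ with $|Y_{j'}-Y_j|>2u$, we get
\[
\P\Big(\max_{j'\ge j}|Y_{j'}-Y_j|>2u\ \Big|\ \mF_j\Big)\le\frac{3\eps_0}{1-3\eps_0}\le3^{-5}.
\]
If $J\le y$, then $|Y_j|\le2y$ at the first time when $|Y_j|>y$. Hence for $y\ge2u$,
\[
\P(Y^*>3y)\le\P(J>y)+3^{-5}\,\P(Y^*>y).
\]
For $y<2u$ this is trivial. Iterating, we obtain
\[
\P(Y^*>y)\le\sum_{i\ge1}3^{-5(i-1)}\P(J>3^{-i}y)\le C\,\E\psi(J/y).\qedhere
\]
\end{proof}

\begin{prop}\label{p:upper}
Let $I=(a,b]$ and $y>0$. Then
\begin{equation}\label{e:Rtail}
\P\Big(\max_{j\in I}R_{a,j}>y\ \Big|\ \mF_a\Big)\le C\,\E\psi\left(\max(1,\ell_I^*)/y\right).
\end{equation}
If $u\ge1$ and $\var\xi_I\le u^2$, then also
\begin{equation}\label{e:xitail}
\P(|\xi_I-\E\xi_I|>y)\le C\,\E\psi\left(\max(u,\ell_I^*)/y\right).
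\end{equation}
\end{prop}

\begin{proof}
For~\eqref{e:Rtail}, fix $A_1,\dots,A_a$ and apply Lemma~\ref{l:HJ} to $Y_j=R_{a,j}$, using~\eqref{e:Rincr}.

For~\eqref{e:xitail}, put $u'=u/\sqrt{\eps_0}+M_0$. By Chebyshev's inequality and Proposition~\ref{p:tight},
\[
\P\left(|\xi_{(a,j]}+\xi_{(j,b]}-\E\xi_I|>u'\right)\le2\eps_0\qquad(a\le j\le b).
\]
The two log-norms here are independent, so there are numbers $c_j$ such that $\P(|\xi_{(j,b]}-c_j|>u')\le2\eps_0$. We can take $c_a=\E\xi_I$ and $c_b=0$. Since $|\xi_{(j-1,b]}-\xi_{(j,b]}|\le dM_0$ with probability at least $1-\eps_0$, we have $|c_j-c_{j-1}|\le2u'+dM_0$.

The process $Y_j=\xi_{(a,j]}+c_j-c_a$ goes from $0$ to $\xi_I-\E\xi_I$, and its increments are bounded by $d\ell_I^*+Cu$. Moreover,
\[
Y_b-Y_j=\xi_{(j,b]}-c_j-R(T_{(j,b]},T_{(a,j]}),
\]
so $\P(|Y_b-Y_j|>u'+M_0\mid\mF_j)\le3\eps_0$. Lemma~\ref{l:HJ} applies.
\end{proof}

\subsection{Lower bounds}

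In the opposite direction, an unusually large block is likely to make the whole product unusually large.

\begin{lemma}\label{l:big}
Let $B_1,\dots,B_N$ be disjoint subintervals of $I$. Assume that $\P(\xi_I<z)\le\eps_0$, and that $\P(\xi_{B_j}\le c_j)\ge1/2$ for all $j$. Then for every $y$,
\[
\min\Big(1,\sum_j\P(\xi_{B_j}>c_j+y)\Big)\le4\,\P(\xi_I>z+y-2M_0).
\]
\end{lemma}

\begin{proof}
Write $T_I=P_jG_jQ_j$ with $G_j=T_{B_j}$, and put $\zeta_j=\log\|P_j\|+\log\|Q_j\|$. Since $\xi_I\le\zeta_j+\xi_{B_j}$ and $\zeta_j$ is independent of $G_j$, we have $\P(\zeta_j<z)\le2\eps_0$. Also
\begin{equation}\label{e:three}
\xi_I=\zeta_j+\xi_{B_j}-R(G_j,Q_j)-R(P_j,G_jQ_j),
\end{equation}
and Proposition~\ref{p:tight} applies to both discrepancies conditionally on $G_j$. Hence
\[
\P(\xi_I<z+\xi_{B_j}-2M_0\mid G_j)\le4\eps_0 .
\]
After discarding some blocks, we can assume that $\lambda=\sum_j\P(\xi_{B_j}>c_j+y)$ is at most $1$, and at least half of the original left hand side. The blocks are independent, so
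\[
\P(\xi_I>z+y-2M_0)\ge1-e^{-\lambda}-4\eps_0\lambda\ge\lambda/2 .\qedhere
\]
\end{proof}

\begin{coro}\label{c:big}
There is $C_0=C_0(\mK)$ such that, if $u\ge1$ and $\var\xi_I\le u^2$, then
\[
\min(1,\Lambda_I(y))\le4\,\P(\xi_I-\E\xi_I>y/2)\qquad\text{for }y\ge C_0u .
\]
In particular, $\E(\ell_I^*)^2\le Cu^2$.
\end{coro}

\begin{proof}
Use Lemma~\ref{l:big} with blocks of length one, $c_j=M_0$, $z=\E\xi_I-u/\sqrt{\eps_0}$, and $y-M_0$ in place of $y$. For the last claim, integrate the inequality $\P(\ell_I^*>y)\le\min(1,\Lambda_I(y))$ against $2y\,dy$.
\end{proof}

\section{Variance growth for $\xi_n$}\label{s:var}

In this section all the $\ell_i$ have finite second moments, except in Proposition~\ref{p:unb}, where no moments are assumed.

\subsection{Almost additivity of the variance}

\begin{prop}\label{p:add}
For every $\delta\in(0,1]$ there is $V=V(\delta,\mK)\ge1$ with the following property. If $(0,n]$ is split into consecutive intervals $B_1,\dots,B_N$, and $v_j:=\var\xi_{B_j}\ge V$ for all $j$, then
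\[
\Big|\var\xi_n-\sum_jv_j\Big|\le\delta\sum_jv_j .
\]
\end{prop}

We will expand the variance along a dyadic tree and bound each covariance through a conditional expectation. This scheme is familiar from work on the Maxwell--Woodroofe condition~\cite{PU,MPU}. Here the tree is shifted at random, a device from harmonic analysis. The cuts at all levels are then spread according to one measure, which lets us apply Lemma~\ref{l:scales}.

\begin{proof}
Take $M\ge2M_0$ and $V\ge1$ such that
\[
\theta:=\sqrt{\omega(M)}+M/\sqrt V\le1,
\]
and let $v=\sum_jv_j$. Assuming that the proposition holds with this $V$ for fewer than $N$ blocks, we will prove that
\begin{equation}\label{e:goal}
|\var\xi_n-v|\le C\theta v,
\end{equation}
where $C$ depends only on $\mK$. If $M$ and then $V$ are chosen so that $C\theta\le\delta$, the proposition follows by induction on $N$, the case $N=1$ being trivial.

Put $J_j=\max(1,\ell^*_{B_j})$. By Corollary~\ref{c:big},
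\begin{equation}\label{e:J}
\E J_j^2\le Cv_j .
\end{equation}
For a nonempty union $I=(a,b]$ of consecutive blocks, put
\[
S_I=\xi_b-\xi_a,\quad v(I)=\sum_{B_j\subset I}v_j,\quad J_I=\max_{B_j\subset I}J_j,\quad \lambda_I(t)=\sum_{B_j\subset I}\E\psi(J_j/t).
\]

\smallskip
\emph{Step 1: moments of the discrepancy.} We claim that
\begin{equation}\label{e:Rmom}
\E[R_{a,b}\mid\mF_a]\le C\theta\sqrt{v(I)},\qquad \E R_{a,b}^2\le C\theta^2v(I).
\end{equation}
Let $R^*=\max_{j\in I}R_{a,j}$. Integrating~\eqref{e:Rtail} and using~\eqref{e:J}, we get $\E[(R^*)^2\mid\mF_a]\le C\E J_I^2\le Cv(I)$. By the Cauchy--Schwarz inequality, $\E[R_{a,b}\mid\mF_a]\le M+\sqrt{C\omega(M)v(I)}$. As $v(I)\ge V$, this gives the first bound. For the second, note that
\[
\P(R_{a,b}>3y)\le\omega(y)\,\P(dJ_I>y)+2\omega(y)\,\P(R^*>y).
\]
Indeed, on the event $dJ_I>y$ we condition on the matrices $A_i$, $i\in I$, and apply Proposition~\ref{p:tight} to $R(T_I,T_a)$. On its complement we stop at the first $j$ with $R_{a,j}>y$, at which time $R_{a,j}\le2y$, and use~\eqref{e:Rincr}. Integration over $y\ge M$ gives $\E R_{a,b}^2\le9M^2+C\omega(M)v(I)$, which proves~\eqref{e:Rmom}. By~\eqref{e:incr}, it follows that
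\begin{equation}\label{e:leaf}
|\var S_{B_j}-v_j|\le C\theta v_j .
\end{equation}

\smallskip
\emph{Step 2: one covariance.} Let $I=(a',a]$ and $I'=(a,b]$ be adjacent nonempty unions of blocks, and let $u>0$ satisfy $v(I\cup I')\le2u^2$. Put $h=\E[R_{a,b}\mid\mF_a]$ and $X=S_I-\E S_I$. Since $\xi_{I'}$ is independent of $\mF_a$,
\[
|\cov(S_I,S_{I'})|=|\E[Xh]|\le\int_0^\infty\E[h;\,|X|>y]\,dy .
\]
By the induction hypothesis $\var\xi_I\le4u^2$, and by~\eqref{e:Rmom} $\E R_{a',a}\le Cu$. So~\eqref{e:incr} and Proposition~\ref{p:upper} give
\[
\P(|X|>y)\le C\psi(u/y)+C\sum_{B_j\subset I}\E[\psi(J_j/y);\,J_j>u].
\]
If an event has probability at most $\alpha+\alpha'$, the integral of $h$ over it is at most $(2\alpha)^{1/4}\|h\|_{4/3}+2\alpha'\|h\|_\infty$: use H\"older's inequality if $\alpha\ge\alpha'$, and the trivial bound otherwise. We have $\|h\|_\infty\le C\theta u$ by~\eqref{e:Rmom}. Integrating in $y$, we obtain
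\[
|\cov(S_I,S_{I'})|\le Cu\|h\|_{4/3}+C\theta u\sum_{B_j\subset I}\E[J_j;\,J_j>u].
\]

Let $t$ range over $\{M,2M,4M,\dots\}$, and put $q_t=\P(t<R_{a,b}\le2t\mid\mF_a)$. Then $h\le M+\sum_t2tq_t$. We have $q_t\le C\lambda_{I'}(t)$ by~\eqref{e:Rtail}, and $\E q_t\le p_a(t)$. Consequently
\begin{multline}\label{e:cov}
|\cov(S_I,S_{I'})|\le CuM+C\theta u\sum_{B_j\subset I}\E[J_j;\,J_j>u]\\
+Cu\sum_tt\min\left(\lambda_{I'}(t),\ \lambda_{I'}(t)^{1/4}p_a(t)^{3/4}\right).
\end{multline}

\smallskip
\emph{Step 3: a random dyadic tree.} Write $B_j=(r_{j-1},r_j]$, and represent this block by the point $x_j=v_1+\dots+v_{j-1}+v_j/2\in(0,v)$. Choose an integer $k_0$ with $2^{k_0}\ge v$, and let $\kappa$ be uniform on $[0,2^{k_0})$. Repeated bisection of $[-\kappa,2^{k_0+1}-\kappa)$ produces half-open segments of lengths $2^k$, $k\le k_0+1$. We call $k$ the level of such a segment.

A segment is \emph{active} if each of its halves contains one of the points $x_j$. The blocks represented in the two halves then form adjacent intervals $I,I'$. Each pair of blocks is separated by exactly one active segment, so for every $\kappa$,
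\begin{equation}\label{e:tree}
\var\xi_n=\sum_j\var S_{B_j}+2\sum_{\text{active}}\cov(S_I,S_{I'}).
\end{equation}
In an active segment of level $k$, the extreme points $x_j$ are at distance at least $v(I\cup I')/2$. Hence $2^k\ge v(I\cup I')/2\ge V$, and~\eqref{e:cov} applies with $u=2^{k/2}$. The cut $a$ between $I$ and $I'$ equals $r_j$ exactly when the center of the segment lies in $(x_j,x_{j+1}]$. The mean number of centers of level $k$ in $(x_j,x_{j+1}]$ is at most $2^{1-k}(x_{j+1}-x_j)$.

\smallskip
\emph{Step 4: summation.} We sum~\eqref{e:cov} over the active segments and average over $\kappa$. The first terms contribute at most
\[
CM\sum_{2^k\ge V}2^{k/2}\,2^{1-k}v\le CMv/\sqrt V\le C\theta v .
\]
Segments of one level are disjoint, so by~\eqref{e:J} the second terms contribute at most
\[
C\theta\sum_j\E\Big[J_j\sum_{k:\,2^{k/2}<J_j}2^{k/2}\Big]\le C\theta\sum_j\E J_j^2\le C\theta v .
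\]
For the third terms put
\[
\lambda(t)=\sum_j\E\psi(J_j/t),\qquad \pi(t)=\sum_{j<N}(x_{j+1}-x_j)\,p_{r_j}(t).
\]
Since $\sum_tt^2\psi(J/t)\le CJ^2$, estimate~\eqref{e:J} and Lemma~\ref{l:scales} give
\begin{equation}\label{e:two}
\sum_tt^2\lambda(t)\le Cv,\qquad\sum_t\pi(t)\le4\omega(M)v .
\end{equation}
Fix $t$ and $k$. Over the active segments of level $k$, the sum of $\lambda_{I'}(t)$ is at most $\lambda(t)$, and the mean of the sum of $p_a(t)$ is at most $2^{1-k}\pi(t)$. By H\"older's inequality, the total contribution of a given $t$ is therefore at most
\[
Ct\sum_{k\in\mathbb Z}2^{k/2}\min\left(\lambda(t),\ \lambda(t)^{1/4}\big(2^{-k}\pi(t)\big)^{3/4}\right)\le Ct\sqrt{\lambda(t)\pi(t)} .
\]
Here we used the first entry of the minimum for $2^k\le\pi(t)/\lambda(t)$ and the second for the other $k$; both series are geometric. By the Cauchy--Schwarz inequality and~\eqref{e:two}, the sum over $t$ is at most $C\sqrt{\omega(M)}\,v\le C\theta v$. Together with~\eqref{e:leaf} and~\eqref{e:tree}, this proves~\eqref{e:goal}.
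\end{proof}

\subsection{Two-sided bounds}

To use Proposition~\ref{p:add} we need blocks of large variance. They are supplied by the following statement, proved in Section~\ref{s:unb}.

\begin{prop}\label{p:unb}
For every $y>0$ there is $n_1=n_1(y,\mK)$ such that, whenever $|I|\ge n_1$ and $\P(\xi_I<z)\le\eps_0$, one has $\P(\xi_I>z+y)\ge1/4$.
\end{prop}

Taking $z=\E\xi_I-\sqrt{\var\xi_I/\eps_0}$ and using Chebyshev's inequality, we see that $y\le(3+\eps_0^{-1/2})\sqrt{\var\xi_I}$ for $|I|\ge n_1$. So $\var\xi_I\to\infty$ as $|I|\to\infty$, uniformly in the laws.

\begin{proof}[Proof of Theorem~\ref{t:LF}(a)]
Given $\delta$, take $V$ from Proposition~\ref{p:add}, and then $m$ such that $\var\xi_B\ge V$ whenever $|B|\ge m$. For $n\ge m$, split $(0,n]$ into blocks $B$ with $m\le|B|<2m$, and put $s_B^2=\sum_{i\in B}\E\ell_i^2$. From $0\le\xi_B\le\sum_{i\in B}\ell_i$ and Corollary~\ref{c:big} we get
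\[
\var\xi_B\le2m\,s_B^2,\qquad s_B^2\le2m\,\E(\ell_B^*)^2\le Cm\var\xi_B .
\]
With $\delta=1/2$, Proposition~\ref{p:add} yields $C^{-1}s_n^2\le\sigma_n^2\le Cs_n^2$.

Now let $\delta$ be arbitrary. Building $T_B$ outwards from its largest factor and using~\eqref{e:one}, we find that
\[
0\le\sum_{i\in B}\ell_i-\xi_B\le d\sum_{i,j\in B,\ i<j}\min(\ell_i,\ell_j).
\]
For $i\ne j$ and any $M$, both $\|\min(\ell_i,\ell_j)\|_2$ and $\E\ell_i$ are at most $M+\sqrt{\omega(M)}\,\|\ell_i\|_2$. Hence $|\sqrt{\var\xi_B}-s_B|\le Cm^2(M+\sqrt{\omega(M)}\,s_B)$, and so
\[
\Big|\Big(\sum_B\var\xi_B\Big)^{1/2}-s_n\Big|\le Cm^2\left(M\sqrt n+\sqrt{\omega(M)}\,s_n\right).
\]
If $s_n^2/n\to\infty$, let $n\to\infty$, then $M\to\infty$, and then $\delta\to0$. This gives $\sigma_n/s_n\to1$.
\end{proof}

\section{Limit laws: proof of Theorem~\ref{t:ID}}\label{s:ID}

We rely on the following classical theorem; see \cite[\S\S24--25]{GnK}.

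\begin{theorem}\label{t:class}
Let $(Z_{n,j})_j$ be finite rows of independent real random variables, with $\max_j\P(|Z_{n,j}|>\eps)\to0$ for every $\eps>0$. Assume that the row sums, shifted by suitable constants, converge in distribution. Then the limit is infinitely divisible, and its L\'evy measure $\Pi$ satisfies
\[
\sum_j\P(Z_{n,j}>x)\to\Pi((x,\infty)),\qquad\sum_j\P(Z_{n,j}<-x)\to\Pi((-\infty,-x))
\]
for all $x>0$ with $\Pi(\{-x,x\})=0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:ID}]
Choose $x>0$ with $\P(|\xi_n-a_n|>xb_n)\le\eps_0$ for large $n$. Proposition~\ref{p:unb} with $z=a_n-xb_n$ shows that $2xb_n$ eventually exceeds any given $y$. So $b_n\to\infty$. All the $o(1)$ terms below are uniform in the intervals and indices involved.

\smallskip
\emph{Step 1: reduction to a sum of independent variables.} Let $c_I$ be a median of $\xi_I$, and put
\[
Z_I=(\xi_I-c_I)/b_n,\qquad\varphi_I(t)=|\E e^{itZ_I}| .
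\]
By Proposition~\ref{p:tight}, uniformly in $t\in[0,1]$,
\[
\varphi_{\{i\}}=1-o(1),\qquad\varphi_{I\cup I'}=\varphi_I\varphi_{I'}+o(1)\quad\text{for adjacent }I,I' .
\]
The assumed convergence gives $t_0\in(0,1]$ such that $\varphi_{(0,n]}\ge3/4$ on $[0,t_0]$ for large $n$. Then $\varphi_I\ge1/2$ there, for all $I$ and large $n$. Thus
\[
g(I)=-\int_0^{t_0}\log\varphi_I(t)\,dt\in[0,1]
\]
is additive on pairs of adjacent intervals up to $o(1)$, and $g(\{i\})=o(1)$.

Cut $(0,n]$ at the first times $j$ at which $g((0,j])$ exceeds $1/k,2/k,\dots$. We obtain at most $k$ blocks, and $g(I)\le1/k+o(1)$ for every interval $I$ contained in a block. Let $k=k_n\to\infty$ so slowly that $k\,\omega(\sqrt{b_n}/k)\to0$. The difference $\sum_B\xi_B-\xi_n$ is a sum of at most $k$ discrepancies, so it is at most $\sqrt{b_n}$ with probability tending to one. Therefore $\sum_BZ_B$, shifted by constants, has the same limit as $(\xi_n-a_n)/b_n$.

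Let $D$ be the difference of two independent copies of $Z_I$. Then
\[
t_0\,\E\Big[1-\frac{\sin t_0D}{t_0D}\Big]=\int_0^{t_0}(1-\varphi_I^2)\,dt\le2g(I),
\]
and $\P(|Z_I|>\eps)\le2\P(|D|>\eps)$. So $Z_I\to0$ in probability, uniformly over the intervals $I$ contained in a block. Theorem~\ref{t:class} thus applies to the variables $Z_B$. In particular, the limit is infinitely divisible, and $\sum_B\P(|Z_B|>x)$ is bounded for every $x>0$.

\smallskip
\emph{Step 2: estimates inside a block.} Let $B=(r,r']$ be a block, and put $Y_j=Z_{(r,j]}$. Since the variables $Z_I$ tend to zero and the discrepancies are tight, $c_{I\cup I'}=c_I+c_{I'}+o(b_n)$ for adjacent $I,I'\subset B$. Also $c_{\{i\}}=O(1)$. Hence $|Y_j-Y_{j-1}|\le d\ell_j/b_n+o(1)$. For every $\eps>0$ we have, with non-random $o(1)$,
\begin{align}
\P(|Z_B-Y_j|>\eps\mid\mF_j)&\le o(1)\qquad(j\in B),\label{e:b1}\\
\P(|Z_B-\ell_i/b_n|>\eps\mid A_i)&\le o(1)\qquad(i\in B),\label{e:b2}\\
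\Lambda_B(\eps b_n)&\le o(1).\label{e:b3}
\end{align}
Indeed, $Z_B-Y_j=Z_{(j,r']}-R(T_{(j,r']},T_{(r,j]})/b_n+o(1)$, which gives~\eqref{e:b1}. In the same way, \eqref{e:b2} follows from~\eqref{e:three} with middle factor $A_i$. For~\eqref{e:b3}, apply Lemma~\ref{l:big} to $B$, with subintervals of length one, $c_j=M_0$, $z=c_B-\eps b_n/2$ and $y=\eps b_n-M_0$.

\smallskip
\emph{Step 3: the L\'evy measure.} Fix $x,\eps>0$. For $i\in B$ consider the event that $\ell_i>(x+\eps)b_n$, that $\ell_j\le\eps b_n$ for all other $j\in B$, and that $Z_B>x$. These events are disjoint, so~\eqref{e:b2} and~\eqref{e:b3} give
\begin{equation}\label{e:low}
\sum_B\P(Z_B>x)\ge(1-o(1))\,\Lambda_n((x+\eps)b_n).
\end{equation}
In particular, $\Lambda_n(yb_n)$ is bounded for every $y>0$.

Now let $\eps<x/(4d)$. By~\eqref{e:b2} and this boundedness,
\begin{gather*}
\sum_B\P(Z_B>x,\ \ell_B^*>\eps b_n)\le\Lambda_n((x-\eps)b_n)+o(1),\\
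\sum_B\P(Z_B<-x,\ \ell_B^*>\eps b_n)=o(1).
\end{gather*}
Let $\tau$ be the first $j\in B$ with $|Y_j|>x/3$. If $\ell_B^*\le\eps b_n$ and $n$ is large, then $|Y_\tau|\le2x/3$. Using~\eqref{e:b1} twice at time $\tau$, we get
\[
\P(|Z_B|>x,\ \ell_B^*\le\eps b_n)\le o(1)\,\P(\tau<\infty)\le o(1)\,\P(|Z_B|>x/6).
\]
The sum of these terms over $B$ tends to zero. Altogether,
\[
\sum_B\P(Z_B>x)\le\Lambda_n((x-\eps)b_n)+o(1),\qquad\sum_B\P(Z_B<-x)\to0 .
\]
As $\eps$ can be arbitrarily small, these bounds, \eqref{e:low} and Theorem~\ref{t:class} give the stated description of $\Pi$.
\end{proof}

An infinitely divisible law is normal, possibly degenerate, exactly when $\Pi=0$. So the limit in Theorem~\ref{t:ID} is of this kind if and only if $\Lambda_n(\eps b_n)\to0$ for every $\eps>0$.

\section{Proofs of the main results}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:LF}(b)]
Put $\eta_n=(\xi_n-L_n)/\sigma_n$. Recall that $\sigma_n$ is comparable to $s_n$, and that $s_n^2\ge cn$.

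Assume~\eqref{e:Lind}. Then $\Lambda_n(\eps s_n)\to0$ for all $\eps>0$. The sequence $\eta_n$ is tight, and by Theorem~\ref{t:ID} each of its limit points is normal, possibly degenerate. By~\eqref{e:xitail},
\[
\P(|\xi_n-L_n|>y)\le C(s_n/y)^5+C\sum_i\E[\psi(\ell_i/y);\,\ell_i>s_n].
\]
Integrating against $2y\,dy$ over $y>x\sigma_n$, we get
\[
\E(\eta_n^2-x^2)_+\le Cx^{-3}+\frac C{s_n^2}\sum_i\E[\ell_i^2;\,\ell_i>s_n].
\]
So the variables $\eta_n^2$ are uniformly integrable. Every limit point therefore has mean $0$ and variance $1$, and $\eta_n$ converges to $\mN(0,1)$.

Conversely, assume that $\eta_n$ converges to $\mN(0,1)$. By Theorem~\ref{t:ID}, $\Lambda_n(\eps s_n)\to0$ for all $\eps>0$. As $\E\eta_n^2=1$ is also the second moment of the limit, the variables $\eta_n^2$ are uniformly integrable. For large fixed $x$ and large $n$ we have $\Lambda_n(xs_n)\le1$, and Corollary~\ref{c:big} gives
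\begin{align*}
\sum_i\E[\ell_i^2;\,\ell_i>\eps s_n]&\le x^2s_n^2\Lambda_n(\eps s_n)+\int_{xs_n}^\infty2y\Lambda_n(y)\,dy\\
&\le o(s_n^2)+16\,\E\left[(\xi_n-L_n)^2;\ \xi_n-L_n>xs_n/2\right].
\end{align*}
Divide by $s_n^2$, and let $n\to\infty$ and then $x\to\infty$. This proves~\eqref{e:Lind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $1-e^{-\Lambda_n(y)}\le\P(\ell_n^*>y)\le\Lambda_n(y)$, statement (iii) means that $\ell_n^*/\beta_n\to0$ in probability. Put $U_n=\sum_i\min(1,\ell_i^2/\beta_n^2)$, so that $\E U_n=1$.

If (iii) holds, the bound $\var U_n\le\eps^2+\Lambda_n(\eps\beta_n)$ shows that $U_n\to1$ in probability. As $\sum_i\ell_i^2\ge\beta_n^2U_n$, we get (ii). Conversely, $\min(1,x)/x$ is non-increasing, so
\[
\min\left(1,\frac{(\ell_n^*)^2}{\beta_n^2}\right)\le U_n\,\frac{(\ell_n^*)^2}{\sum_i\ell_i^2},
\]
with the convention $0/0=0$. Since $U_n$ is tight, (ii) implies (iii).

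To relate these statements to (i), we reduce to finite second moments. Ordinary truncation could destroy the spaces condition, so we damp the tails instead. For $\mu\in\mK$ and $t\in[2,\infty]$, let $\mu^{(t)}$ be the probability measure proportional to $\min(1,e^t/\|A\|)\,d\mu(A)$. Its normalizing constant lies in $[1-\omega(t),1]$. It has the same null sets as $\mu$, and it depends continuously on $(\mu,t)$. So these measures form a compact set $\widetilde\mK$, determined by $\mK$, that satisfies both conditions.

Mark by a tilde everything that refers to the laws $\mu_i^{(\beta_n)}$, $i\le n$. For every event $E$,
\begin{equation}\label{e:dom}
\P(E\cap\{\ell_n^*\le\beta_n\})\le\widetilde\P(E).
\end{equation}
For $\ell\ge t\ge2$ one has $\ell^2e^{t-\ell}\le t^2$. Together with~\eqref{e:beta}, this gives, for large $n$,
\begin{gather}
(1-\Lambda_n(\beta_n))\,\beta_n^2\le\tilde s_n^2\le(1+o(1))\,\beta_n^2,\label{e:st}\\
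\sum_i\widetilde\E[\ell_i^2;\,\ell_i>\eps\beta_n]\le2\beta_n^2\,\Lambda_n(\eps\beta_n).\notag
\end{gather}

Assume (iii). Then $\tilde s_n/\beta_n\to1$, and the damped array satisfies~\eqref{e:Lind}. By~\eqref{e:dom}, the total variation distance between $\P$ and $\widetilde\P$ is at most $\Lambda_n(\beta_n)\to0$. Theorem~\ref{t:LF}, applied to $\widetilde\mK$, gives (i) with $a_n=\tilde L_n$ and $b_n=\tilde\sigma_n$, as well as the claims about the size of $b_n$. By the convergence of types theorem, any other admissible $b_n$ is asymptotically equivalent to this one.

Assume (i). By Theorem~\ref{t:ID}, $\Lambda_n(\eps b_n)\to0$ for all $\eps>0$, so (iii) will follow from $b_n=O(\beta_n)$. By~\eqref{e:beta} we have $\Lambda_n(\beta_n)\le1$, and for large $n$ each term of this sum is at most $1/2$. Since $1-p\ge4^{-p}$ on $[0,1/2]$, we get $\P(\ell_n^*\le\beta_n)\ge1/4$. By~\eqref{e:st}, Theorem~\ref{t:LF}(a) and Chebyshev's inequality, $\widetilde\P(|\xi_n-\tilde L_n|>C\beta_n)\le1/8$ for a suitable $C$. Now~\eqref{e:dom} gives
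\[
\P(|\xi_n-\tilde L_n|\le C\beta_n)\ge1/8 .
\]
The normal law has no atoms, so $\beta_n/b_n$ cannot tend to zero along a subsequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:UI}]
Uniform convergence is the same as convergence for every triangular array. Under uniform integrability $s_n^2$ is of order $n$ and~\eqref{e:Lind} holds for every array, so Theorem~\ref{t:LF} applies.

Suppose that uniform integrability fails. Write $\ell=\log\|A\|$ and $H=\sup_{\mu\in\mK}\E_\mu\ell^2$. We fill the $n$-th row with copies of one measure $\mu$, depending on $n$. For $\eps=1$, the expression in~\eqref{e:Lind} then equals $\E_\mu[\ell^2;\,\ell>s_n]/\E_\mu\ell^2$, and it suffices to keep it away from zero.

If $H<\infty$, there is $\eta>0$ such that for every $n$ some $\mu$ has $\E_\mu[\ell^2;\,\ell>\sqrt{nH}]\ge\eta$. The expression is then at least $\eta/H$. If $H=\infty$, choose $M$ with $n\omega(M)\le1/4$, and then $\mu$ with $\E_\mu\ell^2\ge4M^2$. We get $\E_\mu[\ell^2;\,\ell\le s_n]\le M^2+\omega(M)s_n^2\le\frac12\E_\mu\ell^2$, so the expression is at least $1/2$.
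\end{proof}

\section{Images of vectors and matrix elements}\label{s:vec}

\begin{proof}[Proof of Theorem~\ref{t:vec}]
If $Q$ is the orthogonal projection onto $\R v$, then $\xi_n-\log|T_nv|=R(T_n,Q)$. This is tight by Proposition~\ref{p:tight}. Given $\eps$, take $m,\delta$ from Lemma~\ref{l:avoid}. For $n\ge m$ let $G=T_{(n-m,n]}$ and $x=T_{n-m}v/|T_{n-m}v|$. With probability at least $1-\eps$,
\[
1\ge\frac{|\langle T_nv,w\rangle|}{|T_nv|}\ge\frac{|\langle Gx,w\rangle|}{\|G\|}>\delta .
\]
So the differences of the three logarithms are bounded in probability as $n\to\infty$, and it remains to see that $b_n\to\infty$. Otherwise $\xi_n-a_n$ would be tight along a subsequence, which contradicts Proposition~\ref{p:unb}.
\end{proof}

\section{Unboundedness of fluctuations: proof of Proposition~\ref{p:unb}}\label{s:unb}

The idea is to replace the log-norm by the squared Hilbert--Schmidt norm, whose conditional expectations are polynomials. Bounded fluctuations then lead to a quadratic identity, which the next lemma excludes. The lemma is related to the theorem of Protasov and Voynov~\cite{PV} on irreducible semigroups of invertible matrices with constant spectral radius.

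\begin{lemma}\label{l:alg}
Let $G$ be a product of $m_1=2^{d^4+1}$ independent matrices with laws in $\mK$, and let $p,q$ be nonzero $d\times d$ matrices. Then $\|pGq\|_{\HS}$ is not almost surely constant.
\end{lemma}

\begin{proof}
The map $\rho(g)=(g\otimes g,1)$ is multiplicative, and takes values in an algebra of dimension $d^4+1$. For $I\subset(0,m_1]$, let $\Sigma_I$ be the set of products $T_I$ with each $A_i\in\supp\mu_i$, and let $W_I$ be the linear span of $\rho(\Sigma_I)$. Suppose that $\|pGq\|_{\HS}^2=e$ almost surely. The function $\|pgq\|_{\HS}^2-e$ is linear in $\rho(g)$ and vanishes on $\Sigma_{(0,m_1]}$. So it vanishes whenever $\rho(g)\in W_{(0,m_1]}$.

If $I_-$ and $I_+$ are the earlier and later halves of $I$, then $W_I$ is spanned by $W_{I_+}W_{I_-}$, and so $\dim W_{I_\pm}\le\dim W_I$. Start with $(0,m_1]$, and pass to a half of smaller dimension as long as there is one. This can happen at most $d^4$ times. We arrive at an interval $I$ of length at least two with $\dim W_{I_-}=\dim W_{I_+}=\dim W_I$.

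Fix $g_\pm\in\Sigma_{I_\pm}$. By equality of dimensions, $W_I=\rho(g_+)W_{I_-}=W_{I_+}\rho(g_-)$. Hence
\[
\mathcal A:=\rho(g_+)^{-1}W_I\,\rho(g_-)^{-1}=\rho(g_+)^{-1}W_{I_+}=W_{I_-}\rho(g_-)^{-1}.
\]
This space contains the identity, and $\mathcal A\mathcal A=\rho(g_+)^{-1}W_{I_+}W_{I_-}\rho(g_-)^{-1}\subset\mathcal A$. A finite-dimensional unital subalgebra contains the inverses of its invertible elements. Therefore
\[
\Gamma=\{\gamma\in\SL(d,\R):\ \rho(\gamma)\in\mathcal A\}
\]
is a closed group. Let $A_0$ be the earliest factor of $g_+$, and $\mu$ the corresponding law. As $\Gamma\supset g_+^{-1}\Sigma_{I_+}$, it contains $A_0^{-1}A$ for every $A\in\supp\mu$. So any $\Gamma$-invariant subspace or measure has the same image under all $A\in\supp\mu$. By the spaces condition $\Gamma$ is irreducible, and by the measures condition it is not compact.

On the other hand, $\rho(g_+\gamma g_-)\in W_I$ for $\gamma\in\Gamma$. Fix the factors outside $I$ in their supports. We obtain nonzero matrices $p',q'$ with $\|p'\gamma q'\|_{\HS}^2=e$ for all $\gamma\in\Gamma$. Hence some coefficient $\langle\gamma x_0,f_0\rangle$ with $x_0,f_0\ne0$ is bounded on $\Gamma$. The vectors $x$ for which $\langle\gamma x,f_0\rangle$ is bounded form a nonzero $\Gamma$-invariant subspace, which must be $\R^d$. The same argument for the transposed group then shows that all coefficients are bounded. So $\Gamma$ is compact, a contradiction.
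\end{proof}

\begin{lemma}\label{l:top}
For every $y>0$ there are $m$ and $\eta>0$ such that, for all $\mu_1,\dots,\mu_m\in\mK$ and every median $c$ of $\xi_m$, one has $\P(\xi_m>c+y)\ge\eta$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $y$. For fixed $m$ the medians are bounded, so we can pass to a limit of laws and medians as $\eta\to0$. For every $m$ we thus find laws in $\mK$ and a number $c$ such that $\P(\xi_m\ge c)\ge1/2$ and $\xi_m\le c+y$ almost surely. Then $Y=\|T_m\|_{\HS}^2$ satisfies
\[
0\le Y\le de^{2c+2y}\le2de^{2y}\,\E Y .
\]

Take $m=Nm_1$, and write $T_m=G_N\cdots G_1$, where each $G_j$ has $m_1$ factors. The variables $\E[Y\mid G_j]-\E Y$ are the projections of $Y$ onto mutually orthogonal subspaces of centered variables. Hence $\sum_j\var\E[Y\mid G_j]\le\var Y$, and for some $j$,
\[
\var\frac{\E[Y\mid G_j]}{\E Y}\le\frac{4d^2e^{4y}}N .
\]
Write $T_m=PG_jQ$. As $T_m$ is essentially bounded and the three factors are independent and invertible, $P$ and $Q$ are essentially bounded too. We have
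\[
\E[Y\mid G_j]=\|pG_jq\|_{\HS}^2,\qquad p=(\E P^{\mathsf T}P)^{1/2},\quad q=(\E QQ^{\mathsf T})^{1/2}.
\]
Rescale $p,q$ to matrices $p_N,q_N$ of norm one, and denote this block by $G^{(N)}$. For suitable numbers $e_N>0$, we have shown that $\|p_NG^{(N)}q_N\|_{\HS}^2/e_N\to1$ in probability as $N\to\infty$. The matrices $G^{(N)}$ are tight, so the $e_N$ are bounded. Pass to a subsequence along which $p_N$, $q_N$, $e_N$ and the $m_1$ laws in the block converge. In the limit $\|pGq\|_{\HS}$ is almost surely constant, with $\|p\|=\|q\|=1$. This contradicts Lemma~\ref{l:alg}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:unb}]
Take $m$ and $\eta$ from Lemma~\ref{l:top}, applied to $y+2M_0$, and put $n_1=m\lceil1/\eta\rceil$. An interval $I$ with $|I|\ge n_1$ contains $\lceil1/\eta\rceil$ disjoint blocks of length $m$. Apply Lemma~\ref{l:big} to them, with medians as the $c_j$ and with $y+2M_0$ in place of $y$. Its left hand side equals $1$, so $\P(\xi_I>z+y)\ge1/4$.
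\end{proof}

\section{Examples}\label{s:examples}

Consider the random matrices
\begin{equation}\label{e:model}
A=O\begin{pmatrix}e^{\ell}&0\\0&e^{-\ell}\end{pmatrix}O',
\end{equation}
where $O,O'$ are uniform rotations, $\ell\ge1$, and all three are independent. They satisfy the measures condition: both measures would have to be rotation invariant, and the diagonal factor does not preserve the uniform measure. So the closure of any tight family of laws of $\ell$ gives an admissible set $\mK$.

\begin{example}
Fix $\alpha>0$. In~\eqref{e:model}, let $\ell_i=i^\alpha$ with probability $i^{-2\alpha}$, and $\ell_i=1$ otherwise. Then $s_n^2\sim2n$. The moments of any order $\gamma>2$ are unbounded, so Theorem~\ref{t:GKM} does not apply.
\begin{itemize}
\item For $\alpha<1/2$, condition~\eqref{e:Lind} holds, and $(\xi_n-L_n)/\sigma_n$ converges to $\mN(0,1)$.
\item For $\alpha=1/2$ we have $\beta_n=s_n$ and $\Lambda_n(\beta_n/2)\to\log2$. No normalization gives the limit $\mN(0,1)$.
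\item For $\alpha>1/2$, the sequence $\ell_i$ is almost surely bounded by the Borel--Cantelli lemma, so $\xi_n$ is asymptotically normal. But~\eqref{e:Lind} fails, so $(\xi_n-L_n)/\sigma_n$ does not converge to $\mN(0,1)$.
\end{itemize}
\end{example}

We close by checking that each assumption on $\mK$ is needed in Theorem~\ref{t:main}. Let $\mu$ be the law of~\eqref{e:model} with $\ell=1$.

\begin{example}
In each of the following cases (ii) holds and (i) fails.
\begin{enumerate}[(a)]
\item \emph{Without the measures condition.} Let $A_i=gO_ig^{-1}$, with independent uniform rotations $O_i$ and a fixed non-orthogonal $g\in\SL(2,\R)$. The spaces condition holds. The law of $\xi_n$ has bounded support and does not depend on $n$.
\item \emph{Without the spaces condition.} Let $A_i\in\SL(4,\R)$ be block diagonal, with two independent blocks of law $\mu$. A measure on $\RP^3$ with a deterministic image would be invariant under the group generated by the matrices $A^{-1}A'$ with $A,A'$ in the support. This group is $\SL(2,\R)\times\SL(2,\R)$, which has no invariant measure, so the measures condition holds. After normalization, $\xi_n$ converges to the maximum of two independent standard normal variables.
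\item \emph{Without compactness.} Let $\mu_i=(1-4^{-i})\delta_g+4^{-i}\mu$, with $g$ as in (a). Each $\mu_i$ satisfies both conditions, but $\xi_n$ has an atom of weight at least $2/3$ for every $n$.
\end{enumerate}
\end{example}

\begin{thebibliography}{GKM}

\bibitem[BQ]{BQ} Y. Benoist, J.-F. Quint, \emph{Central limit theorem for linear groups}, Ann. Probab. 44 (2016), 1308--1340.

\bibitem[FK]{FK} H. Furstenberg, H. Kesten, \emph{Products of random matrices}, Ann. Math. Statist. 31 (1960), 457--469.

\bibitem[GnK]{GnK} B. V. Gnedenko, A. N. Kolmogorov, \emph{Limit distributions for sums of independent random variables}, Addison-Wesley, 1954.

\bibitem[G]{G} I. Goldsheid, \emph{Exponential growth of products of non-stationary Markov-dependent matrices}, Int. Math. Res. Not. IMRN (2022).

\bibitem[GK]{GK} A. Gorodetski, V. Kleptsyn, \emph{Non-stationary version of Furstenberg Theorem on random matrix products}, arXiv:2210.03805.

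\bibitem[GKM]{GKM} A. Gorodetski, V. Kleptsyn, G. Monakov, \emph{Central Limit Theorem for non-stationary random products of $\SL(2,\R)$ matrices}, arXiv:2411.12003.

\bibitem[H1]{H1} Y. Hafouta, \emph{Limit theorems for inhomogeneous random walks on $GL(d,\R)$}, arXiv:2512.18494.

\bibitem[H2]{H2} Y. Hafouta, \emph{Local limit theorem and Edgeworth expansions for inhomogeneous random walks on $GL(d,\R)$}, arXiv:2608.02897.

\bibitem[HJ]{HJ} J. Hoffmann-J{\o}rgensen, \emph{Sums of independent Banach space valued random variables}, Studia Math. 52 (1974), 159--186.

\bibitem[L]{L} \'E. Le Page, \emph{Th\'eor\`emes limites pour les produits de matrices al\'eatoires}, in: Probability measures on groups, Lecture Notes in Math. 928, Springer, 1982, 258--303.

\bibitem[MPU]{MPU} F. Merlev\`ede, M. Peligrad, S. Utev, \emph{Functional CLT for martingale-like nonstationary dependent structures}, arXiv:1803.11106.

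\bibitem[Pel]{Pel} M. Peligrad, \emph{An invariance principle for $\varphi$-mixing sequences}, Ann. Probab. 13 (1985), 1304--1313.

\bibitem[PU]{PU} M. Peligrad, S. Utev, \emph{A new maximal inequality and invariance principle for stationary sequences}, Ann. Probab. 33 (2005), 798--815.

\bibitem[Pe]{Pe} A. P\'eneau, \emph{Convergence to stable laws for products of random matrices}, arXiv:2601.04863.

\bibitem[PV]{PV} V. Yu. Protasov, A. S. Voynov, \emph{Matrix semigroups with constant spectral radius}, Linear Algebra Appl. 513 (2017), 376--408.

\bibitem[T]{T} V. N. Tutubalin, \emph{On limit theorems for the product of random matrices}, Theory Probab. Appl. 10 (1965), 15--27.

\end{thebibliography}

\end{document}
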